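# Exact Limits of Directed Percolation Universality in Asynchronous Spatio-Temporal Intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that asynchronous updating does not by itself enforce directed percolation behaviour in the Chaté–Manneville coupled map lattice. In an explicit parameter region of the one-dimensional model, a two-site pattern makes the laminar state unreachable under every order of updates. In a subregion, which includes the slope $r=2.2$, turbulence spreads linearly and keeps a positive density. On suitable lattices in three or more dimensions we locate exactly a transition in the survival of a turbulent seed, and find an essential singularity. In one dimension, with a stable laminar fixed point, the corresponding exponent depends on the parameters.

---

Many extended systems pass from laminar to disordered motion through spatio-temporal intermittency, in which turbulent patches decay spontaneously but can also contaminate their surroundings. Since a fully laminar state is absorbing, Pomeau [1] proposed that the onset belongs to the universality class of directed percolation (DP). The standard test case is the coupled map lattice of Chaté and Manneville [2]. Under parallel updating its measured exponents vary with the parameters, which Grassberger and Schreiber [3] attributed to long-lived solitons. Later simulations showed that solitons can even make the transition look discontinuous [4].

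Rolf, Bohr and Jensen [5] updated one random site at a time instead. They measured DP exponents in one dimension at $r=2.2$, $2.6$ and $3.0$, and traced the earlier non-universality to the synchronous rule. Asynchrony has since been regarded as a way of suppressing coherent structures and recovering generic behaviour [4,6,7]. This picture rests on simulations. So do the observations that asynchrony can stabilize homogeneous fixed points [8], and that synchronous circle map lattices have a non-spreading regime outside the DP class [9]. The rigorous phase transitions in coupled map lattices that we know of use specially constructed maps or couplings [10].

In this letter we treat the asynchronous lattice rigorously and show that it has permanent structures of its own. Our results (A) and (B) concern exactly the model of Ref. [5] and establish its active phase in an explicit region. Result (C) gives transitions into the absorbing state which are provably not of DP type, although the updating is asynchronous.

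The local map acts on $[0,R]$, where $R=r/2>1$, and is

$$
f(x)=\begin{cases} R-r\,|x-\tfrac12|, & 0\le x\le 1,\\ x, & 1<x\le R.\end{cases}\tag{1}
$$

A site is turbulent if $u_i\le1$ and laminar otherwise. An update of site $i$ changes only $u_i$, according to

$$
u_i'=(1-\epsilon)f(u_i)+\frac{\epsilon}{2}\,[f(u_{i-1})+f(u_{i+1})],\qquad 0<\epsilon<1 .\tag{2}
$$

Each site is updated at the times of an independent Poisson process of rate one. On a ring of $L$ sites this produces the same random sequence of states as the rule of Ref. [5]. It also defines the model on the infinite line.

The mechanism behind all our results is simple. While its neighbours wait, a turbulent site iterates a map of slope $\pm r(1-\epsilon)$. For $\epsilon>1-1/r$ this slope is less than one in modulus, although the tent itself is expanding.

To use this, we introduce the depth $y_i=R-f(u_i)\in[0,R]$ and the constants

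$$
a=r(1-\epsilon),\qquad b=\frac{r\epsilon}{2},\qquad Q=R(r-1)=R(a+2b-1).
$$

Equation (2) reads $u_i'=R-W$, with $W=(1-\epsilon)y_i+\frac{\epsilon}{2}(y_{i-1}+y_{i+1})$. Hence

$$
y_i'=\begin{cases} W, & W<R-1\quad\text{(laminar outcome)},\\[2pt] |\,Q-ay_i-b(y_{i-1}+y_{i+1})\,|, & W\ge R-1\quad\text{(turbulent outcome)}.\end{cases}\tag{3}
$$

We call the bond $(i,i+1)$ *locked* if

$$
y_i+y_{i+1}\ge D,\qquad D=\frac{R-1}{\min(1-\epsilon,\ \epsilon/2)} .
$$

Laminar sites have $y<R-1$, and $D\ge3(R-1)$, so a locked bond contains a turbulent site. Both ends of a locked bond have $W\ge R-1$, so the second line of (3) applies to them.

Our first result holds under the condition $2bD\le(2b-1)R$. This reads $2(r-2)\le\epsilon r-1$ for $\epsilon\le2/3$, and $r\epsilon^2-3\epsilon+1\le0$ for $\epsilon\ge 2/3$. It therefore describes the region

$$
2<r\le\frac94,\qquad 2-\frac3r\ \le\ \epsilon\ \le\ \frac{3+\sqrt{9-4r}}{2r}.\tag{4}
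$$

Throughout this region $a<1$ and $\frac12<b<1$.

**(A)** *In the region (4), a site that belongs to a locked bond before its update belongs to one afterwards. A state containing a locked bond is therefore never absorbed, whatever the order of the updates.*

To prove this, let $y_*=\max(y_{i-1},y_{i+1})$. If $y_*\ge D$ there is nothing to show. Otherwise (3) and $y_i\le R$ give

$$
y_i'+y_*\ \ge\ Q-aR-2by_*+y_*=(2b-1)(R-y_*)>(2b-1)(R-D)\ge D .
$$

An update alters no bonds other than the two at the updated site, so (A) follows.

If the initial values are independent and uniform on $[0,1]$, disjoint bonds are locked independently and with positive probability. The probability of ever reaching the laminar state is then exponentially small in $L$. In particular the mean absorption time, on which the finite-size analysis of Ref. [5] is based, is *infinite* on finite rings throughout (4). For the contact process, the standard model of DP, it is finite at every infection rate. At $r=2.2$ the region (4) contains $0.637\le\epsilon\le0.783$.

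The effect is due to asynchrony. The state $u_i\equiv1/(2r)$ has all its bonds locked, yet two parallel steps take it to the laminar state $u_i\equiv R$.

The upper boundary of (4) is also sharp for (A). Just above it, the number $s=(2b-1)R/(2b)$ is slightly less than $D=(R-1)/(1-\epsilon)$. Take $y_0=R$ and $y_{\pm1}=s$, with $u_i=R$ elsewhere, so that the bond $(0,1)$ is locked. Updating site $0$ gives $y_0=0$. Updating sites $-1$, $1$, $0$ in turn then gives $W\le(1-\epsilon)s<R-1$ each time, and the state is absorbed.

Statement (A) still allows locked bonds to merge until their density vanishes. To exclude this, put $K=Q-bR$ and $D'=D/(1+\epsilon/2)$, and require in addition

$$
K\ge D+aD',\qquad Q(1+a-b)>(1+a)^2D .\tag{5}
$$

At $\epsilon=2/3$ these inequalities become $r^2+30r\le72$ and $r(r-1)>3(r-2)(1+r/3)^2$. Both hold strictly for all $2<r\le2.2$, and hence also for nearby $\epsilon$. Moreover, (4) and (5) hold for every $\epsilon\in(\frac12,1)$ once $r$ is close enough to 2. Indeed $D\to0$ in that limit, while $2b-1$, $K$ and $1+a-b$ have positive limits.

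**(B)** *Assume (4) and (5). There are constants $B,\lambda,v>0$, depending only on $r$ and $\epsilon$, with the following property. On the line or on any ring with $L\ge5$, for every initial state and every site $x$ within distance $vt$ of an initially locked bond,*

$$
\mathrm{Prob}\{\text{all sites within distance }\ell\text{ of }x\text{ are laminar at time }t\}\le Be^{-\lambda\ell}.\tag{6}
$$

Thus a single locked bond fills a linearly growing region with turbulence. Let $m(t)$ be the order parameter, the mean fraction of turbulent sites, and choose $\ell$ with $Be^{-\lambda \ell}\le\frac12$. For the random initial state on the line, translation invariance then gives

$$
\liminf_{t\to\infty}m(t)\ge\frac1{4\ell+2}>0 .
$$

To prove (B), we follow one tagged locked bond and show that it drifts towards the target bond $(x,x+1)$. A ring is first unrolled periodically. If an update unlocks the tagged bond, the tag passes to the other bond of the updated site, which is locked by (A). Whenever the next bond in the direction of the target is locked, the tag moves there at once. Let $Z_t$ be the distance from the tag to the target.

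Suppose $Z\ge1$, and label the sites so that the tag is on $(-1,0)$ with the target to its right. The bond $(0,1)$ is then unlocked. Only an update of the *rear* site $-1$ can increase $Z$, and only by one. We define the *leading* site to be $0$ if $y_0\le D'$, and $1$ otherwise.

An update of the leading site always locks $(0,1)$. If $y_0\le D'$, then (3), (5) and $b<1$ give

$$
y_0'+y_1\ge K-ay_0+(1-b)y_1\ge K-aD'\ge D .
$$

If $y_0>D'$, then $y_1<D-D'<D'$. A laminar outcome at site $1$ gives $y_0+y_1'\ge(1+\epsilon/2)y_0>D$. A turbulent outcome gives

$$
y_0+y_1'\ge K-ay_1+(1-b)y_0\ge K-aD'\ge D .
$$

Let $N^+_t$ and $N^-_t$ count the updates of the current rear and leading sites. When $Z=0$, we let them count the updates of the two ends of the tagged bond. The two sites are always distinct and are determined by the past, so $N^\pm$ are independent Poisson processes of rate one. We have shown that, until $Z$ reaches zero, the gain

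$$
G_t=Z_0+N^+_t-N^-_t-Z_t
$$

is non-decreasing.

It remains to force a strict gain. Suppose that an end of a locked bond is updated repeatedly while its neighbours wait. By (A) it stays in a locked bond, so its depth iterates the map $y\mapsto|J-ay|$, where $J=Q-b(y_{i-1}+y_{i+1})$. This map is a contraction. After $n$ or more updates the depth is within $a^nR$ of the fixed point $\bar y$. Here $\bar y\ge J/(1+a)$, with equality if $J\ge0$. By (5) we can fix $n\ge1$ such that

$$
\frac{Q(1+a-b)}{(1+a)^2}-2a^nR\ge D .
$$

Let $E$ be the event that, during the time interval $[0,1]$, the sites $-1,\dots,3$ undergo exactly the following updates:

1. Site $0$ is updated $n$ times.
2. If $(0,1)$ is then unlocked, the leading site is updated once.
3. Site $1$ is updated $n+1$ times.

The list is determined by the initial state, so $\mathrm{Prob}(E)\ge c_0=e^{-5}/(2n+2)!$.

In the first stage $y_1<D$, so $J\ge K-bD>0$. After the second stage the bond $(0,1)$ is therefore locked, and $y_0\le Q/(1+a)+a^nR$. After each of the last two updates of the third stage we have

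$$
y_1+y_2\ \ge\ \frac{Q-by_0-by_2}{1+a}-a^nR+y_2\ \ge\ \frac{Q(1+a-b)}{(1+a)^2}-2a^nR\ \ge\ D .
$$

Suppose that $E$ occurs and that $Z$ does not reach zero. If the tag ever advances by two or more bonds at one update, then $G_1\ge1$. Otherwise it cannot pass $(1,2)$, because the bond $(2,3)$ is never altered. It then sits on $(1,2)$ before the last update, which is an update of the rear site that leaves it in place. Again $G_1\ge1$.

If $Z$ does reach zero during $[0,1]$, then $Z_1\le N_1^++N_1^-$. In all cases

$$
e^{\lambda Z_1}\le e^{\lambda Z_0}e^{\lambda\xi}+e^{\lambda(N_1^++N_1^-)},\qquad \xi=N_1^+-N_1^--\mathbf 1_E ,
$$

where the first term can be dropped if $Z_0=0$. We have $\langle\xi\rangle\le-c_0$ and $|\xi|\le N_1^++N_1^-+1$. Hence $\langle e^{\lambda\xi}\rangle\le1-c_0\lambda+O(\lambda^2)$, uniformly in the state. For small $\lambda$ this is at most some $\rho<1$.

We iterate this bound, as in the standard drift argument [11]. Between integer times $Z$ grows by at most a Poisson variable of mean two, so

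$$
\langle e^{\lambda Z_t}\rangle\le \text{const}\cdot(1+\rho^{\,t}e^{\lambda Z_0}).
$$

If $Z_t<\ell$, there is a turbulent site within distance $\ell$ of $x$. Markov's inequality now gives (6) with $v=|\ln\rho|/\lambda$. This proves (B).

We turn to critical behaviour. In DP, the probability $P(t)$ that a seed is alive at time $t$ decays as a power of $t$ at threshold. At a distance $\Delta$ inside the active phase it tends to $P_\infty\sim\Delta^{\beta'}$, with a universal exponent $\beta'=\beta$ [6].

Consider the lattice $\mathbb Z^d$, or the body-centred or face-centred cubic lattice, with coordination number $\kappa$. The coupling in (2) is replaced by $\epsilon$ times the average of $f$ over the nearest neighbours. We also allow a slope $0<k\le1$ on the laminar branch,

$$
f(x)=h+k(x-h)\qquad\text{for } 1<x\le\max(h,R).\tag{7}
$$

For $k=1$ this is the original map, and we take $1<h\le R$. For $k<1$, every laminar state relaxes to the unique fixed point $u\equiv h>1$. Initially $u_x=h$ for $x\ne0$, and $u_0$ is uniform on $[0,1]$.

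The result is expressed through a random walk. At each step the walk is killed with probability $1-k$. If not killed, it stays put with probability $1-\epsilon$ and otherwise jumps to a random neighbour. Let $H$ be the number of steps it needs to reach the origin, with $H=\infty$ if it never does. Let $\phi(x)$ be the probability that $H<\infty$ when it starts at $x$.

By symmetry, $\phi$ has the same value $p$ at all neighbours of the origin, and $\phi(x)\le p$ for all $x\ne0$. For $k=1$, $p$ is Pólya's return probability and does not depend on $\epsilon$. We put

$$
\Delta=1-\epsilon h(1-p),
$$

and we assume

$$
h(1-p/k)>1,\qquad \eta\equiv1-r(1-\epsilon+\epsilon p)>0 .\tag{8}
$$

The second inequality is the analogue of the Chazan–Miranker condition for asynchronous iterations [12].

**(C)** *Under (8), the survival threshold is exactly $\Delta=0$. For $\Delta\le0$ one has $P(t)=e^{-t}$, while $P_\infty>0$ for small $\Delta>0$. Let $\Delta\downarrow0$ towards a point at which (8) holds. For the original map ($k=1$) in dimension $d\ge3$, there are constants $c_1,c_2>0$ such that*

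$$
\exp\!\big(-c_1\Delta^{-2/(d-2)}\big)\le P_\infty\le\exp\!\big(-c_2\Delta^{-2/(d-2)}\big).\tag{9}
$$

*For $k<1$ and $d=1$, with $h$ as control parameter, every limit point $\beta'$ of $\ln P_\infty/\ln\Delta$ satisfies*

$$
1+\frac{1}{3e^2\,|\ln[k(1-\epsilon)]|}\ \le\ \beta'\ \le\ 1+\frac{2\ln12}{|\ln k|}.\tag{10}
$$

Both cases occur. For the original map take $r=3$ and $1/(1-p)<h<3/2$. Then (8) holds near

$$
\epsilon_c=\frac1{h(1-p)},
$$

and the seed can survive just below this coupling. The interval for $h$ is non-empty when $p<1/3$. This covers the body-centred ($p\approx0.282$) and face-centred ($p\approx0.256$) lattices in three dimensions, and $\mathbb Z^d$ for $d\ge4$ ($p<0.2$) [13]. The simple cubic lattice, with $p\approx0.341$, is just excluded.

In one dimension take $r=2.2$, $\epsilon=0.6$ and $k\le0.1$. We have $p\le k$ and $p=k[(1-\epsilon)p+\frac\epsilon2(1+p^2)]$, so $p/k\le0.343$. Since $h\ge5/3$ at threshold, (8) holds there. By (10), $\beta'$ exceeds one for every such $k$ and tends to one as $k\to0$. It is therefore not universal, and it never equals the DP value $0.276$.

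To prove (C), write $g_x=f(u_x)$ and let a bar denote the average over neighbours. We first note that the seed never contaminates another site. The bound $g_x\ge h(1-\phi(x))$ holds initially, and it always holds at the origin, where $\phi=1$. For $x\neq0$ we have $\phi=k[(1-\epsilon)\phi+\epsilon\bar\phi]$. An update at $x$ therefore gives

$$
u_x'\ge h(1-\phi(x)/k)>1,
$$

and (7) reproduces the bound on $g_x$. Consequently the system is absorbed as soon as the origin becomes laminar.

Away from the origin the updates are thus linear:

$$
g_x'=(1-k)h+k[(1-\epsilon)g_x+\epsilon\bar g_x].
$$

We solve them by a backward walk, as for the smoothing process [14]. Start the walk at time $t$ from a random neighbour of the origin and run time backwards. The walk takes one step whenever it meets an update of the site it occupies. Let $n_t$ be the number of steps taken before time zero is reached.

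If the walk reaches the origin within these steps, it collects the value of $g_0$ at that moment. Otherwise it collects $h$. Averaging over the walk at fixed update times gives $\bar g_0(t)$. The law of the sequence of steps does not depend on the update times, so

$$
\bar g_0(t)=h(1-p)+S(t)+A(t),
$$

$$
S(t)=h\,\mathrm{Prob}_{\rm walk}\{n_t<H<\infty\},\qquad 0\le A(t)\le p\,\sup_{s<t}g_0(s).
$$

An update of the origin at time $t$ therefore yields

$$
u_0'=1-\Delta+\epsilon S(t)+(1-\epsilon)g_0+\epsilon A(t).\tag{11}
$$

The function $S$ is independent of the seed and of the update times of the origin. It is also non-increasing. To see this, observe that $h(1-p)+S$ equals $\bar g_0$ in the linear system with $g_0$ held at zero. In that system no update would raise a value initially. This property persists because the update rule is increasing in each argument.

Let $T$ be the time of the first update of the origin. By (11), survival requires both $\epsilon S(T)\le\Delta$ and $(1-\epsilon)g_0(0)\le\Delta$.

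Conversely, suppose that $\epsilon S(T)\le\eta\Delta$ and $g_0(0)\le r\Delta$. As long as $g_0$ has not exceeded $r\Delta$, equation (11) gives

$$
1-\Delta\le u_0'\le1-\Delta+\eta\Delta+r(1-\epsilon+\epsilon p)\Delta=1 .
$$

Hence $f(u_0')\le r\Delta$ again, and by induction the seed lives forever. Since $\mathrm{Prob}\{g_0(0)\le s\}=2s/r$ for $0\le s\le R$, we obtain for small $\Delta>0$

$$
2\Delta\ \mathrm{Prob}\{\epsilon S(T)\le\eta\Delta\}\ \le\ P_\infty\ \le\ \frac{2\Delta}{a}\ \mathrm{Prob}\{\epsilon S(T)\le\Delta\}.\tag{12}
$$

To estimate $S(T)$, put $q(n)=\mathrm{Prob}\{n<H<\infty\}>0$ for the walk started next to the origin. There are at most $(\kappa+1)^n$ routes for its first $n$ positions that avoid the origin. Extend the Poisson processes to negative times. The backward time needed for $n$ steps along a given route is then a sum of $n$ independent exponential variables of mean one.

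If no route is completed within time $t$, then $S(t)\ge hq(n)$. If all routes are completed, then $S(t)\le hq(n)$. A union bound over routes gives

$$
\mathrm{Prob}\{S(t)<hq(n)\}\le\frac{[(\kappa+1)t]^n}{n!},\qquad
\mathrm{Prob}\{S(t)>hq(n)\}\le[2(\kappa+1)]^n e^{-t/2}.\tag{13}
$$

Letting $n\to\infty$ in the first bound shows that $S$ is almost surely positive at all times. For $\Delta\le0$, equation (11) then makes the origin laminar at its first update, so $P(t)=e^{-t}$.

Now set $c=1/[e^2(\kappa+1)]$ and $C=2\ln[4(\kappa+1)]$. The first bound in (13) is at most $e^{-n}$ at $t=cn$. The second is at most $\frac12$ at $t=Cn$. Since $S$ is non-increasing and $T$ is an independent exponential time,

$$
\mathrm{Prob}\{S(T)<hq(n)\}\le2e^{-cn},\qquad \mathrm{Prob}\{S(T)\le hq(n)\}\ge\tfrac12e^{-Cn}.
$$

Let $n_-$ be the largest $n$ with $\epsilon hq(n)>\Delta$, and let $n_+$ be the smallest $n$ with $\epsilon hq(n)\le\eta\Delta$. Then (12) becomes

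$$
\Delta\,e^{-Cn_+}\ \le\ P_\infty\ \le\ \frac{4\Delta}{a}\,e^{-cn_-}.\tag{14}
$$

For $k=1$ and $d\ge3$ we use two standard facts [15] about the position $X_j$ of the walk:

$$
\mathrm{Prob}\{X_j=0\}\le\text{const}\cdot j^{-d/2},\qquad \phi(x)\ge\text{const}\cdot(1+|x|)^{2-d}.
$$

Summing the first over $j>n$ gives $q(n)\le\text{const}\cdot n^{1-d/2}$. By Chebyshev's inequality, for large fixed $M$ the event $\{H>n,\ |X_n|\le M\sqrt n\}$ has probability at least $(1-p)/2$. Averaging $\phi(X_n)$ over this event gives $q(n)\ge\text{const}\cdot n^{1-d/2}$. The constants are uniform for $\epsilon$ near $\epsilon_c$. Both $n_-$ and $n_+$ are therefore of order $\Delta^{-2/(d-2)}$, and (14) gives (9).

For $k<1$ and $d=1$, the walk must escape killing for $n$ steps, so $q(n)\le k^n$. It may also stay put for $n$ steps and then jump to the origin, so $q(n)\ge\frac{k\epsilon}{2}[k(1-\epsilon)]^n$. Consequently

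$$
n_+\le\frac{|\ln\Delta|}{|\ln k|}+O(1),\qquad n_-\ge\frac{|\ln\Delta|}{|\ln[k(1-\epsilon)]|}-O(1).
$$

Inserting these in (14) with $\kappa=2$ gives (10) and completes the proof of (C).

The results are compared with DP in Table I. With many absorbing states, spreading exponents are known numerically to depend on the laminar background [4]. That effect changes the values of exponents, whereas in (9) there is no power law at all. Nor can it account for (10), where the laminar state is unique.

We conclude that asynchronous updating is not sufficient for DP universality. It suppresses the solitons of the parallel dynamics, but it can stabilize turbulent sites. The same stabilization makes the absorbing state unreachable in the region (4), and it yields a proof of the active phase at one of the slopes simulated in Ref. [5].

The transitions in (C) concern a seed that persists without spreading. They do not contradict the one-dimensional bulk exponents of Ref. [5], which were measured at points with $r(1-\epsilon_c)>1$, where our mechanism is absent. We have proved neither those exponents nor the existence of the laminar phase of that model at weak coupling. Statement (B) also leaves open whether the surviving state is chaotic or frozen. The results suggest that a claim of DP behaviour under asynchronous updating should include a check that a turbulent site is unstable when its neighbours are held fixed.

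---

[1] Y. Pomeau, Physica D **23**, 3 (1986).

[2] H. Chaté and P. Manneville, Physica D **32**, 409 (1988).

[3] P. Grassberger and T. Schreiber, Physica D **50**, 177 (1991).

[4] T. Bohr, M. van Hecke, R. Mikkelsen and M. Ipsen, Phys. Rev. Lett. **86**, 5482 (2001); R. Mikkelsen, M. van Hecke and T. Bohr, Phys. Rev. E **67**, 046207 (2003).

[5] J. Rolf, T. Bohr and M. H. Jensen, Phys. Rev. E **57**, R2503 (1998); arXiv:chao-dyn/9706021.

[6] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[7] N. Gupte, T. M. Janaki and S. Sinha, arXiv:nlin/0205020.

[8] M. Mehta and S. Sinha, Chaos **10**, 350 (2000); H. Atmanspacher and H. Scheingraber, arXiv:nlin/0407008.

[9] Z. Jabeen and N. Gupte, arXiv:0707.0755.

[10] G. Gielis and R. S. MacKay, Nonlinearity **13**, 867 (2000); J.-B. Bardet and G. Keller, arXiv:math/0605501; A. de Maere, arXiv:0906.3017.

[11] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).

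[12] D. Chazan and W. Miranker, Linear Algebra Appl. **2**, 199 (1969).

[13] G. N. Watson, Quart. J. Math. **10**, 266 (1939); E. W. Montroll, J. Soc. Indust. Appl. Math. **4**, 241 (1956).

[14] T. M. Liggett and F. Spitzer, Z. Wahrsch. Verw. Gebiete **56**, 443 (1981).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chaps. 2 and 4.

**Table I.** Survival of a single seed under asynchronous updating, at the transitions described in (C). The symbol $\asymp$ means that the ratio of the two sides is bounded above and below. The last row gives the DP behaviour [6], apart from logarithmic corrections at $d=4$.

| System | $P(t)$ at threshold | $P_\infty$ as $\Delta\downarrow0$ |
|---|---|---|
| Original map, $d\ge3$, $p<1/3$ | $e^{-t}$ | $-\ln P_\infty\asymp\Delta^{-2/(d-2)}$ |
| Laminar slope $k\le0.1$, $d=1$ | $e^{-t}$ | exponent $\beta'$ with $\beta'-1\asymp1/\lvert\ln k\rvert$ |
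| DP | $t^{-\delta}$ | $\Delta^{\beta}$, with $\beta\approx0.28$ ($d=1$), $0.81$ ($d=3$), $1$ ($d\ge4$) |
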